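\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title{Low-Rank Matrix Reconstruction from Heavy-Tailed Measurements: Optimal Bounds on the Constrained Singular Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
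The $\ell_*$-constrained minimal singular value ($\ell_*$-CMSV) of a measurement operator controls the error of nuclear norm minimization. Tang and Nehorai bounded it from below for isotropic and subgaussian operators. The subgaussian assumption is shown here to be unnecessary. If the marginals of $m$ isotropic $n\times n$ measurement matrices have bounded $p$th moments, $2<p\le4$, then the squared $\ell_*$-CMSV at effective rank $\tau$ is at least $1-O((\tau n/m)^{1-2/p})$ with high probability. This rate is optimal, and for $p=4$ it is the subgaussian rate. The entries of a measurement matrix may be arbitrarily dependent. More generally, every isotropic ensemble with a small-ball property permits stable recovery of all rank-$r$ matrices from $O(rn)$ measurements. For i.i.d.\ entries a finite variance suffices, and no moment of lower order does. We also treat correlated operators, quadratic sampling with two moments, and complex projective $3$-designs.
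\end{abstract}

\section{Introduction}\label{sec:intro}
A matrix of low rank has far fewer degrees of freedom than entries, and convex programming can exploit this fact \cite{RFP,CP}. In the basic problem, a matrix $X\in\R^{n_1\times n_2}$ of rank $r\le n_1\le n_2$ is to be estimated from
\begin{equation}\label{model}
\bs y=\A(X)+\bs w,
\end{equation}
where $\A:\R^{n_1\times n_2}\to\R^m$ is linear and $\bs w$ is noise. Trace regression, phase retrieval, and quantum state tomography all lead to this model. Tang and Nehorai \cite{TN} bounded the errors of three convex algorithms by a single quantity, the $\ell_*$-constrained minimal singular value ($\ell_*$-CMSV) of $\A$. Their main probabilistic theorem places this quantity near one when $\A$ is isotropic and subgaussian and $m$ is a large multiple of $rn_2$.

There are two reasons to look beyond subgaussian operators. First, many operators of interest are not subgaussian with a dimension-free constant, among them the usual rank-one measurements. Second, the $\ell_*$-CMSV is a minimum of sums of squares, and an unusually large measurement only increases such a sum. It is therefore unclear why light tails should be needed.

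In this paper we prove the lower bound of \cite{TN}, with the same order of sample size, accuracy, and probability, assuming only that the marginals have bounded fourth moments. We find the optimal rate for every moment of order between two and four. We also show that isotropy and a small-ball condition alone give stable recovery from $O(rn_2)$ measurements.

Earlier work on heavy tails rests on the small-ball method \cite{KM,Tropp15}. This method requires a bound on the expected operator norm of a randomly signed sum of the measurement matrices. General matrix concentration inequalities lose a logarithm in that bound, and the optimal order $rn_2$ has been reached by using additional structure. The closest results are those of Kabanava, Kueng, Rauhut, and Terstiege \cite{KKRT}, for independent entries with four moments, and of Huang and Li \cite{HL}, for quadratic sampling with $4+\delta$ moments and for $4$-designs. Banerjee, Chen, and Sivakumar \cite{BCS} asked whether a small-ball condition always gives the Gaussian sample size. It does not for sparse vectors, even with bounded fourth moments, as Lecu\'e and Mendelson showed \cite{LM}. Fu, Xu, Zhang, and Tao \cite{FXZT} give isotropic counterexamples on cones of bounded Gaussian width. We show that for isotropic measurements of matrices with small effective rank the answer is positive.

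Our proofs avoid the signed sum. We write each matrix as the mean of a random matrix of low rank. This is Maurey's idea \cite{Pisier}, used for sparse vectors in \cite{Oliveira,LM}, and we take it in the Gaussian form familiar from semidefinite rank reduction \cite{SYZ}. Uniformity comes from the PAC-Bayesian inequality, following Audibert and Catoni \cite{AC}, Oliveira \cite{Oliveira}, and Catoni and Giulini \cite{CG}. We add two observations. First, if the matrix is stored in the \emph{covariance} of a Gaussian vector, the entropy cost is governed by its nuclear norm. Second, the randomization error is then a Gaussian polynomial, so its effect on each measurement can be absorbed into a bounded test function, however large that measurement is.

Section~\ref{sec:model} fixes the setting and lists the known estimates. Section~\ref{sec:error} recalls how the $\ell_*$-CMSV bounds the recovery error. Section~\ref{sec:random} contains the main results, Section~\ref{sec:opt} examines their optimality, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

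\section{Notation, Measurement Model, Reconstruction Algorithms, and Constrained Singular Value}\label{sec:model}
\subsection{Notation}
The Frobenius, nuclear, and operator norms are $\|X\|_\F$, $\|X\|_*$, and $\|X\|$, and $\ip{A}{X}$ is the trace inner product. A best rank-$r$ approximation of $X$ is written $X_r$. We put $a\wedge b=\min\{a,b\}$, and $\KL$ denotes relative entropy. The letters $c,C$ stand for positive constants that may change from line to line. They are absolute unless stated otherwise.

\subsection{The Measurement Model}
Let $n_1\le n_2$, and let $A^1,\dots,A^m$ be independent copies of a random matrix $A\in\R^{n_1\times n_2}$. Throughout, $\A$ is the operator \emph{generated by} $A$:
\begin{equation}
\A(X)=m^{-1/2}\,[\ip{A^1}{X},\dots,\ip{A^m}{X}]^T .
\end{equation}
We call $A$ \emph{isotropic} if $\E\ip AX^2=\|X\|_\F^2$ for all $X$. It need not be centered or have independent entries.

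\subsection{Reconstruction Algorithms}
The matrix Basis Pursuit, Dantzig selector, and LASSO are the programs
\begin{align*}
\text{mBP:}&\quad \min_Z\|Z\|_*\ \text{ s.t. }\ \|\bs y-\A(Z)\|_2\le\varepsilon,\\
\text{mDS:}&\quad \min_Z\|Z\|_*\ \text{ s.t. }\ \|\A^*(\bs y-\A(Z))\|\le\mu,\\
\text{mLASSO:}&\quad \min_Z\tfrac12\|\bs y-\A(Z)\|_2^2+\mu\|Z\|_* .
\end{align*}
A solution of any of them is denoted by $\hat X$.

\subsection{The $\ell_*$-CMSV and Known Estimates}
\begin{defi}[\cite{TN}]
For $\tau\ge1$ let $\cH_\tau=\{X:\|X\|_\F=1,\ \|X\|_*\le\sqrt\tau\}$. The $\ell_*$-CMSV of $\A$ is
\begin{equation}
\rho_\tau(\A)=\min_{X\in\cH_\tau}\|\A(X)\|_2 .
\end{equation}
\end{defi}

We compare our results with the following ones, whose constants depend on the distributional parameters.
\begin{enumerate}
\item Subgaussian operators \cite[Theorem 3]{TN}: If $A$ is isotropic and subgaussian and $m\ge C\tau n_2/\epsilon^2$, then $\E|\rho_\tau^2(\A)-1|\le\epsilon$. Moreover, $|\rho_\tau^2(\A)-1|\le\epsilon$ with probability at least $1-e^{-c\epsilon^2m}$.
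\item Independent entries \cite[Theorem 1]{KKRT}: If the entries of $A$ are independent and centered, with unit variance and bounded fourth moments, then $Crn_2$ measurements suffice for stable recovery by the mBP.
\item Quadratic sampling \cite[Theorem 1]{HL}: The same holds for Hermitian matrices and $A=\bs a\bs a^*$. Here the $a_i$ are independent and centered, with unit variance and bounded moments of order $4+\delta$, and $\min_i\E|a_i|^4>1>\max_i|\E a_i^2|$.
\item Stabilizer states \cite{KZG}: For projectors onto random stabilizer states in $\CC^n$, $Cr^3n\log n$ measurements suffice. These states form a $3$-design \cite{KG}. General $3$-designs are studied by Gilles \cite{Gilles}.
\end{enumerate}

\section{Recovery Error Bounds}\label{sec:error}
This section is deterministic and contains nothing new. For $X$ of rank $r$, Theorem 1 of \cite{TN} bounds $\|\hat X-X\|_\F$ for the mBP, the mDS, and the mLASSO by
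\begin{equation}\label{TNbounds}
\frac{2\varepsilon}{\rho_{8r}(\A)},\qquad
\frac{4\sqrt{2r}\,\mu}{\rho_{8r}^2(\A)},\qquad
\frac{6\sqrt{2r}\,\mu}{\rho_{32r}^2(\A)},
\end{equation}
provided that $\|\bs w\|_2\le\varepsilon$, $\|\A^*(\bs w)\|\le\mu$, and $\|\A^*(\bs w)\|\le\mu/2$, respectively. The guarantees of \cite{KKRT,HL,KZG} also cover approximately low-rank matrices. The following standard variant, proved in Appendix~\ref{app:error}, does the same.

\begin{pro}\label{pro:error}
If $\|\bs w\|_2\le\varepsilon$, then for every $X$ the mBP satisfies
\begin{equation}
\|\hat X-X\|_\F\le\max\left\{\frac{2\varepsilon}{\rho_{32r}(\A)},\ \frac{\|X-X_r\|_*}{\sqrt{2r}}\right\}.
\end{equation}
\end{pro}

Each lower bound in the next section, taken at $\tau=32r$, is thus a recovery guarantee for all $X$ simultaneously.

\section{Probabilistic Analysis}\label{sec:random}
We begin with isotropic operators under a moment condition, and then replace moments by a small-ball condition. Correlated and rank-one operators follow as applications.

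\subsection{Isotropic and heavy-tailed operators}
Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $2<p\le4$. Suppose that $A$ is isotropic and
\begin{equation}\label{Lp}
(\E|\ip AX|^p)^{1/p}\le L\|X\|_\F\quad\text{for all }X .
\end{equation}
Then for all $m\ge1$, $\tau\ge1$, and $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{main}
\rho_\tau^2(\A)\ge1-CL^2\left(\frac{\tau n_2+t}{m}\right)^{1-2/p}.
\end{equation}
Furthermore, $\E|\rho_\tau^2(\A)-1|\le CL^2(\tau n_2/m)^{1-2/p}$.
\end{thm}

\begin{remark}
Take $p=4$ and $m\ge CL^4\tau n_2/\epsilon^2$. Then $\E|\rho_\tau^2(\A)-1|\le\epsilon$, and $\rho_\tau^2(\A)\ge1-\epsilon$ with probability at least $1-\exp(-c\epsilon^2m/L^4)$. These are the conclusions of \cite[Theorem 3]{TN}, except for the exponential bound on upward deviations, which plays no part in recovery. The independent-entry ensembles of \cite{KKRT} also satisfy \eqref{Lp} with $p=4$. For $\tau=n_1$ the nuclear norm constraint is void, and the theorem reduces to known bounds on the smallest singular value \cite{Oliveira,KM,Yaskov}.
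\end{remark}

Theorem~\ref{thm:main} follows from an inequality that needs only second moments. For $\lambda>0$ define
\begin{align}
\cK_\tau&=\{X:\|X\|_*\le\sqrt\tau,\ \E\ip AX^2\le1\},\\
\omega_\tau(\lambda)&=\sup_{X\in\cK_\tau}\E\big[\ip AX^2\wedge\lambda\ip AX^4\big].
\end{align}
The weights $S_1,S_2$ below are used only for correlated operators.

\begin{pro}\label{pro:key}
Suppose $\E(\bs u^TA\bs v)^2\le1$ for all unit vectors $\bs u,\bs v$. Let $S_i\in\R^{n_i\times n_i}$ be symmetric with $\|S_1\|=\|S_2\|=1$, and put $D=\|S_1\|_\F^2+\|S_2\|_\F^2$. Fix $\tau\ge1$ and $\lambda,t>0$. With probability at least $1-e^{-t}$,
\begin{equation}\label{key}
\frac1m\sum_{k=1}^m\big(\ip{A^k}X^2\wedge\lambda^{-1}\big)\ge\E\ip AX^2-C\left(\omega_\tau(\lambda)+\frac{\tau D+t}{\lambda m}\right)
\end{equation}
for every $X\in\cK_\tau$ of the form $S_1ZS_2$ with $\|Z\|_*\le\sqrt\tau$. In particular, identity weights give \eqref{key} on all of $\cK_\tau$, with $D=n_1+n_2$.
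\end{pro}

The proof is in Appendix~\ref{app:key}. Note that the left side of \eqref{key} is at most $\|\A(X)\|_2^2$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By isotropy, $\cK_\tau$ contains $\cH_\tau$ and lies in the Frobenius unit ball. Since $x^2\wedge\lambda x^4\le\lambda^{p/2-1}|x|^p$, we have $\omega_\tau(\lambda)\le\lambda^{p/2-1}L^p$. The choice $\lambda=L^{-2}((\tau D+t)/m)^{2/p}$ gives
\begin{equation}\label{opt}
\omega_\tau(\lambda)+\frac{\tau D+t}{\lambda m}\le2L^2\left(\frac{\tau D+t}m\right)^{1-2/p}.
\end{equation}
With $D=n_1+n_2\le2n_2$ this proves \eqref{main}. Integrating the tail bound yields $\E(1-\rho_\tau^2)_+\le CL^2(\tau n_2/m)^{1-2/p}$. Testing one fixed $X\in\cH_\tau$ shows that $\E\rho_\tau^2\le1$, and hence $\E|\rho_\tau^2-1|\le2\,\E(1-\rho_\tau^2)_+$.
\end{IEEEproof}

For i.i.d.\ entries, the four moments of \cite{KKRT} can be reduced to exactly two.

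\begin{cor}\label{cor:iid}
Let the entries of $A$ be independent copies of $\xi$, where $\E\xi=0$ and $\E\xi^2=1$, and let $\epsilon\in(0,1)$. If $m\ge C\tau n_2$, then $\rho_\tau^2(\A)\ge1-\epsilon$ with probability at least $1-e^{-cm}$. Here $c,C$ depend only on $\epsilon$ and the law of $\xi$.
\end{cor}

\begin{IEEEproof}
Split each entry into the centered versions of $\xi\ind\{|\xi|\le M\}$ and $\xi\ind\{|\xi|>M\}$. For $\|X\|_\F\le1$ this gives $\ip AX=x_1+x_2$, with $\E x_1^4\le3+4M^2$ and $\E x_2^2\le\E\xi^2\ind\{|\xi|>M\}$. Distinguishing which of $|x_1|,|x_2|$ is larger, we obtain
\[
\omega_\tau(\lambda)\le4\,\E\xi^2\ind\{|\xi|>M\}+16\lambda(3+4M^2).
\]
Choose $M$ large and then $\lambda$ small, so that this term contributes at most $\epsilon/2$ to \eqref{key}. Then take $t=cm$.
\end{IEEEproof}

\subsection{Operators with a small-ball property}
The next theorem, proved in Appendix~\ref{app:sb}, assumes no moments. Its only restriction on the size of $A$ concerns rank-one directions.

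\begin{thm}\label{thm:sb}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $0<\alpha\le K$, $0<\beta\le1$, and $\tau\ge1$. Suppose that
\begin{equation}\label{tight}
\E\left[1\wedge\frac{(\bs u^TA\bs v)^2}{K^2}\right]\le c_0\beta\quad\text{for all unit vectors }\bs u,\bs v,
\end{equation}
and that $m\ge CK^2\tau n_2/(\alpha^2\beta)$. Then, with probability at least $1-e^{-c\beta m}$,
\begin{equation}\label{count}
\#\{k:|\ip{A^k}X|\ge\alpha/2\}\ge\beta m/8
\end{equation}
for every $X$ such that $\|X\|_*\le\sqrt\tau$ and $\PP\{|\ip AX|\ge\alpha\}\ge\beta$.
\end{thm}

\begin{cor}\label{cor:sb}
Let $A$ be isotropic, with $\PP\{|\ip AX|\ge\alpha\}\ge\beta$ for all $X\in\cH_\tau$. If $m\ge C\tau n_2/(\alpha\beta)^2$, then $\rho_\tau^2(\A)\ge\alpha^2\beta/32$ with probability at least $1-e^{-c\beta m}$.
\end{cor}

\begin{IEEEproof}
Isotropy gives \eqref{tight} with $K^2=1/(c_0\beta)$. Markov's inequality gives $\alpha^2\beta\le1$, so $K\ge\alpha$. Now apply \eqref{count}.
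\end{IEEEproof}

For $\tau\le n_1$ the squared Gaussian width of $\cH_\tau$ is of order $\tau n_2$. Corollary~\ref{cor:sb} therefore establishes the Gaussian width law proposed in \cite{BCS} for these sets and all isotropic ensembles.

\subsection{Correlated operators}
Let $\Sigma_i\in\R^{n_i\times n_i}$ be positive semidefinite, and let $\A_{\Sigma_1,\Sigma_2}$ be generated by $\Sigma_1^{1/2}A\Sigma_2^{1/2}$. Put
\begin{equation}
\gamma_\tau=\min_{Z\in\cH_\tau}\|\Sigma_1^{1/2}Z\Sigma_2^{1/2}\|_\F,\qquad
d_\tau=\frac{\|\Sigma_2\|\tr\Sigma_1+\|\Sigma_1\|\tr\Sigma_2}{\gamma_\tau^2}\,\tau .
\end{equation}
For Gaussian $A$, Theorem 4 of \cite{TN} gives the lower bound $\gamma_\tau/8$, and the subgaussian case is left there for future work. The next theorem covers heavy tails as well, with a factor tending to one in place of $1/8$.

\begin{thm}\label{thm:corr}
Let $A$ be as in Theorem~\ref{thm:main}, and let $\gamma_\tau>0$. With probability at least $1-e^{-t}$,
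\begin{equation}
\rho_\tau^2(\A_{\Sigma_1,\Sigma_2})\ge\gamma_\tau^2\left[1-CL^2\left(\frac{d_\tau+t}m\right)^{1-2/p}\right].
\end{equation}
\end{thm}

\begin{remark}
The sample size in \cite[Theorem 4]{TN} lacks the factors $\|\Sigma_i\|$, and should be read with $\|\Sigma_i\|\le1$. Otherwise, taking both $\Sigma_i$ to be large multiples of the identity would permit $m<n_2$, in which case $\rho_\tau=0$.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:corr}]
By homogeneity we may assume $\|\Sigma_i\|=1$, so that $\gamma_\tau\le1$. Apply Proposition~\ref{pro:key} and \eqref{opt} to $A$, with $S_i=\Sigma_i^{1/2}$ and with $\tau'=\tau/\gamma_\tau^2$ in place of $\tau$. Then $\tau'D=d_\tau$. For every $Z\in\cH_\tau$ the proposition covers $X=S_1ZS_2/\|S_1ZS_2\|_\F$, and $\|\A_{\Sigma_1,\Sigma_2}(Z)\|_2\ge\gamma_\tau\|\A(X)\|_2$.
\end{IEEEproof}

\subsection{Rank-one operators}
In this subsection $A$ and $X$ are Hermitian $n\times n$ matrices, and both $\rho_\tau$ and the mBP are restricted to Hermitian matrices. Proposition~\ref{pro:error} holds with the same proof. The two results below are proved in Appendix~\ref{app:rankone}.

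\begin{cor}\label{cor:quad}
Let $\xi$ be a complex random variable with $\E\xi=0$ and $\E|\xi|^2=1$ whose support is not contained in a line or a circle. Let $A=\bs a\bs a^*$, where the entries of $\bs a$ are independent copies of $\xi$. If $m\ge C\tau n$, then $\rho_\tau(\A)\ge c$ with probability at least $1-e^{-cm}$. Here $c,C$ depend only on the law of $\xi$.
\end{cor}

For identically distributed entries, this lowers the $4+\delta$ moments of \cite{HL} to two. The measurements themselves may then have infinite variance. The support condition loses no heavy-tailed case: a centered law on a line has $|\E\xi^2|=1$ and cannot distinguish $X$ from $\overline X$, while a law on a circle is bounded.

A random unit vector $\bs z\in\CC^n$ is a \emph{complex projective $3$-design} if $\E(\bs z\bs z^*)^{\otimes3}$ is the same as for the uniform distribution on the sphere.

\begin{cor}\label{cor:design}
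Let $A=\sqrt{n(n+1)/2}\;\bs z\bs z^*$, where $\bs z$ is a $3$-design. If $m\ge C\tau^2n$, then $\rho_\tau(\A)\ge1/2$ with probability at least $1-e^{-cm/\tau}$.
\end{cor}

Thus $O(r^2n)$ random stabilizer states suffice for stable recovery, compared with $O(r^3n\log n)$ in \cite{KZG}. For phase retrieval, where $r=1$, every $3$-design achieves the optimal order $n$.

\section{Optimality}\label{sec:opt}
Let $1\le\tau\le n_1$. The matrices supported on the first $\lfloor\tau\rfloor$ rows form a subspace $\mathcal E$ of dimension $d=\lfloor\tau\rfloor n_2$, whose unit sphere lies in $\cH_\tau$. Hence $\rho_\tau(\A)=0$ for every operator with $m<d$. For $m\ge d$, the rate of Theorem~\ref{thm:main} is attained. Both theorems of this section are proved in Appendix~\ref{app:opt}.

\begin{thm}\label{thm:rate}
For $2<p\le4$, $1\le\tau\le n_1$, and $m\ge\lfloor\tau\rfloor n_2$, there is an isotropic $A$ satisfying \eqref{Lp} with $L=2$ such that
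\begin{equation}
\rho_\tau^2(\A)\le1-\frac16\left(\frac{\tau n_2}m\right)^{1-2/p}
\end{equation}
with probability at least $1-2e^{-c\tau n_2}$.
\end{thm}

The variance in Corollary~\ref{cor:iid} cannot be replaced by any moment of lower order.

\begin{thm}\label{thm:two}
Fix $0<q<2$ and $1<b<2-q/2$. Let $A\in\R^{n\times n}$ have i.i.d.\ symmetric entries with $\PP\{|\xi|>x\}=x^{-q}$ for $x\ge1$, and let $m\le n^b$. With probability tending to one as $n\to\infty$, the matrix $X=\bs e_1\bs e_1^T$ is not a solution of the noiseless mBP with data $\A(X)$. In particular, $\rho_8(\A)=0$.
\end{thm}

This ensemble has the small-ball property with $\alpha=1/\sqrt2$ and $\beta=1/12$, as one sees by conditioning on the magnitudes of the entries and applying the Paley--Zygmund inequality. Condition \eqref{tight} therefore cannot be dropped from Theorem~\ref{thm:sb}.

\section{Conclusions}\label{sec:conc}
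The subgaussian lower bound on the $\ell_*$-CMSV holds for all isotropic operators whose marginals have bounded fourth moments. With $p$ moments, $2<p\le4$, the optimal rate is $(\tau n_2/m)^{1-2/p}$. Isotropy and a small-ball condition already give stable recovery from $O(rn_2)$ measurements, although the analogous statement for sparse vectors is false.

Several questions remain. Our absolute constants are large, and we have not tried to reduce them. We do not know whether the factor $\tau^2$ in Corollary~\ref{cor:design} is necessary. Finally, to use the mDS and mLASSO bounds in \eqref{TNbounds} with random noise one must also estimate $\|\A^*(\bs w)\|$, which we have not done here.

\appendices
\section{Proof of Proposition~\ref{pro:error}}\label{app:error}
We use the decomposition of \cite{RFP,TN}. Let $H=\hat X-X$, and let $P,Q$ be the projections onto the column and row spaces of $X_r$. Put $H_c=(I-P)H(I-Q)$ and $H_0=H-H_c$. Then $H_0$ has rank at most $2r$, $\|H_0\|_\F\le\|H\|_\F$, and $\|X_r+H_c\|_*=\|X_r\|_*+\|H_c\|_*$. Since $X$ is feasible,
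\[
\|X_r\|_*+\|X-X_r\|_*\ge\|X+H\|_*\ge\|X_r\|_*+\|H_c\|_*-\|H_0\|_*-\|X-X_r\|_* .
\]
It follows that $\|H\|_*\le2\sqrt{2r}\|H\|_\F+2\|X-X_r\|_*$. If $\|H\|_*>4\sqrt{2r}\|H\|_\F$, this gives $\|H\|_\F\le\|X-X_r\|_*/\sqrt{2r}$. Otherwise $\rho_{32r}(\A)\|H\|_\F\le\|\A(H)\|_2\le2\varepsilon$. \hfill\IEEEQED

\section{Proof of Proposition~\ref{pro:key}}\label{app:key}
The proof uses three lemmas. The first is a standard form of the PAC-Bayesian inequality \cite{AC,Oliveira,CG}.

\begin{lm}\label{lm:pac}
Let $\pi$ be a probability law for a parameter $\theta$, and let $f(A,\theta)$ be measurable with $|f|\le1$. With probability at least $1-e^{-t}$, every law $\nu$ satisfies
\begin{equation}
\frac1m\sum_{k=1}^m\E_{\theta\sim\nu}f(A^k,\theta)\ge\E_{\theta\sim\nu}\E_A(f-f^2)-\frac{\KL(\nu\|\pi)+t}m .
\end{equation}
\end{lm}

\begin{IEEEproof}
Put $h(\theta)=m\E_A(f-f^2)-\sum_kf(A^k,\theta)$. Since $e^{-x}\le1-x+x^2$ for $|x|\le1$, we have $\E e^{h(\theta)}\le1$ for each $\theta$. By Fubini's theorem and Markov's inequality, $\E_\pi e^h\le e^t$ with probability at least $1-e^{-t}$. On this event, Jensen's inequality gives $\E_\nu h\le\KL(\nu\|\pi)+\log\E_\pi e^h\le\KL(\nu\|\pi)+t$ for every $\nu$.
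\end{IEEEproof}

The second lemma reverses Jensen's inequality for Gaussian polynomials. From now on $\kappa=8\cdot9^4$.

\begin{lm}\label{lm:poly}
If $T$ is a polynomial of degree at most four in jointly Gaussian variables, then
\begin{equation}
1\wedge\E T^2\le\kappa\,\E(1\wedge T^2).
\end{equation}
\end{lm}

\begin{IEEEproof}
Hypercontractivity \cite[Chapter 5]{Janson} gives $\E T^4\le9^4(\E T^2)^2$. By the Paley--Zygmund inequality, $T^2\ge\frac12\E T^2$ with probability at least $1/(4\cdot9^4)$. On this event $1\wedge T^2\ge\frac12(1\wedge\E T^2)$.
\end{IEEEproof}

The third lemma supplies the randomization. Let $S_1,S_2,D,\tau$ be as in Proposition~\ref{pro:key}, and let $s$ be a positive integer. The parameter is $\theta=(\bs g_j,\bs h_j)_{j=1}^{2s}$, with $\bs g_j\in\R^{n_1}$ and $\bs h_j\in\R^{n_2}$. It determines the matrices
\begin{equation}
R_j=S_1\bs g_j\bs h_j^TS_2,\qquad Y=\frac1s\sum_{j=1}^sR_j,\qquad Y'=\frac1s\sum_{j=s+1}^{2s}R_j .
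\end{equation}
Let $\pi$ be the law under which all coordinates of $\theta$ are independent centered Gaussians with variance $\sqrt\tau/D$.

\begin{lm}\label{lm:rand}
Let $X=S_1ZS_2$ with $\|Z\|_*\le\sqrt\tau$. There is a Gaussian law $\nu_X$ for $\theta$ under which the $R_j$ are i.i.d.\ and
\begin{equation}
\E R_1=X,\qquad\E\|R_1\|_\F^2\le5\tau,\qquad\KL(\nu_X\|\pi)\le2sD .
\end{equation}
\end{lm}

\begin{IEEEproof}
Take a compact singular value decomposition $Z=U\Lambda V^T$, and set
\[
W=\begin{bmatrix}U\\V\end{bmatrix}\Lambda\begin{bmatrix}U\\V\end{bmatrix}^T
=\begin{bmatrix}U\Lambda U^T&Z\\Z^T&V\Lambda V^T\end{bmatrix}.
\]
This matrix is positive semidefinite, and $\tr W\le2\sqrt\tau$. Under $\nu_X$, let the pairs $(\bs g_j,\bs h_j)$ be independent centered Gaussian vectors with covariance $W+(\sqrt\tau/D)I$. Then $\E\bs g_1\bs h_1^T=Z$, so $\E R_1=X$. With $M=DW/\sqrt\tau$, each of the $2s$ pairs contributes
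\[
\tfrac12\big(\tr M-\log\det(I+M)\big)\le\tfrac12\tr M\le D
\]
to the relative entropy. Finally,
\[
\E\|S_1\bs g_1\|_2^2+\E\|S_2\bs h_1\|_2^2\le\tr W+\frac{\sqrt\tau}{D}\big(\|S_1\|_\F^2+\|S_2\|_\F^2\big)\le3\sqrt\tau .
\]
The formula for Gaussian fourth moments and the bound $\|X\|_\F^2\le\tau$ now give
\[
\E\|R_1\|_\F^2=\E\|S_1\bs g_1\|_2^2\;\E\|S_2\bs h_1\|_2^2+2\|X\|_\F^2\le\tfrac94\tau+2\tau\le5\tau .
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pro:key}]
Take $s=\lceil\tau\rceil\le2\tau$. Let $T=\lambda\ip AY\ip A{Y'}$, let $\bar T$ be the point of $[-1,1]$ nearest to $T$, and define
\begin{equation}
f(A,\theta)=\frac{\bar T-\kappa\bar T^2}{2\kappa}.
\end{equation}
Then $|f|\le|\bar T|\le1$. Neither $f$ nor $\pi$ depends on $X$, so a single event from Lemma~\ref{lm:pac} serves for all the laws $\nu_X$. Fix $X$ as in the proposition, and write $\E_\theta$ for expectation under $\nu_X$. Since $Y$ and $Y'$ are independent with mean $X$,
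\begin{equation}\label{meanT}
\E_\theta T=\lambda\ip AX^2\ge0 .
\end{equation}

We first bound the empirical side. For every fixed $A$, the inequalities $\bar T\le1$ and $\bar T\le T+T^2$ give
\[
\E_\theta\bar T\le(1\wedge\E_\theta T)+(1\wedge\E_\theta T^2).
\]
Since $T$ is a polynomial of degree at most four in $\theta$, Lemma~\ref{lm:poly} bounds the last term by $\kappa\E_\theta\bar T^2$. Therefore, for every $A$,
\begin{equation}\label{upper}
\E_\theta f(A,\theta)\le\frac\lambda{2\kappa}\big(\ip AX^2\wedge\lambda^{-1}\big).
\end{equation}

We turn to the population side. Let $\phi(x)=|x|\wedge x^2$. We have $\bar T\ge T-\phi(T)$ and $f^2\le\bar T^2\le\phi(T)$, so
\begin{equation}\label{lower}
f-f^2\ge\frac T{2\kappa}-2\phi(T).
\end{equation}
To estimate the mean of $\phi(T)$, consider the norm
\[
N(B)=\max\big\{\|B\|_*/\sqrt\tau,\ (\E_A\ip AB^2)^{1/2}\big\},
\]
whose unit ball is $\cK_\tau$. Each $R_j$ has rank at most one. Hence $\|R_j\|_*=\|R_j\|_\F$ and, by hypothesis, $\E_A\ip A{R_j}^2\le\|R_j\|_\F^2$. Lemma~\ref{lm:rand} then gives $\E_\theta\|Y\|_*^2\le5\tau$ by convexity, and
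\[
\E_\theta\E_A\ip AY^2\le\E_A\ip AX^2+\frac1s\E_\theta\E_A\ip A{R_1}^2\le1+\frac{5\tau}s\le6 .
\]
Thus $\E_\theta N(Y)^2\le11$.

Put $\eta=N(Y)N(Y')$, $x=\ip AY/N(Y)$, and $x'=\ip A{Y'}/N(Y')$, so that $T=\eta\lambda xx'$. The function $\phi$ increases with the modulus of its argument, and $\phi(\eta y)\le(\eta+\eta^2)\phi(y)$. Consequently
\[
\E_A\phi(T)\le(\eta+\eta^2)\,\E_A\big[\phi(\lambda x^2)+\phi(\lambda x'^2)\big]\le2(\eta+\eta^2)\lambda\,\omega_\tau(\lambda).
\]
By independence, $\E_\theta(\eta+\eta^2)\le11+11^2=132$. Together with \eqref{meanT} and \eqref{lower}, this yields
\begin{equation}\label{pop}
\E_\theta\E_A(f-f^2)\ge\frac\lambda{2\kappa}\E\ip AX^2-528\,\lambda\,\omega_\tau(\lambda).
\end{equation}

Insert \eqref{upper}, \eqref{pop}, and $\KL(\nu_X\|\pi)\le4\tau D$ into Lemma~\ref{lm:pac}, and multiply by $2\kappa/\lambda$. This proves \eqref{key} with $C=1056\kappa$.
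\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:sb}}\label{app:sb}
Set $c_0=1/(72\kappa^2)$. We use the construction of Appendix~\ref{app:key} with identity weights and
\[
s=\lceil16K^2\tau/\alpha^2\rceil\le17K^2\tau/\alpha^2 .
\]
This time let $T=\sqrt8\,\ip A{Y-Y'}/\alpha$, and define
\begin{equation}
f_1=\ind\{|\ip AY|\ge3\alpha/4\},\qquad f_2=1\wedge T^2,\qquad f=f_1/\kappa-f_2 .
\end{equation}
Again $|f|\le1$, and $f$ does not depend on $X$.

Fix $X$ as in the theorem, let $\theta\sim\nu_X$, and put $\Delta(A)=1\wedge\E_\theta T^2$. For fixed $A$ we have $\E_\theta T^2=16\alpha^{-2}\E_\theta\ip A{Y-X}^2$. By Chebyshev's inequality, $|\ip A{Y-X}|\ge\alpha/4$ has $\nu_X$-probability at most $\Delta(A)$. Hence
\begin{equation}\label{sandwich}
\ind\{|\ip AX|\ge\alpha\}-\Delta(A)\le\E_\theta f_1\le\ind\{|\ip AX|\ge\alpha/2\}+\Delta(A).
\end{equation}
Lemma~\ref{lm:poly} and Jensen's inequality give $\Delta(A)/\kappa\le\E_\theta f_2\le\Delta(A)$. It follows that, for every $A$,
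\begin{equation}\label{sbupper}
\E_\theta f\le\kappa^{-1}\ind\{|\ip AX|\ge\alpha/2\}.
\end{equation}
Next, $f^2\le f_1/\kappa^2+f_2$ implies $f-f^2\ge f_1/(2\kappa)-2f_2$. By \eqref{sandwich},
\begin{equation}\label{sblower}
\E_\theta\E_A(f-f^2)\ge\frac\beta{2\kappa}-3\,\E\Delta(A).
\end{equation}

It remains to bound $\E\Delta(A)$. The choice of $s$ gives $\E_\theta T^2\le\E_\theta\ip A{R_1}^2/(K^2\tau)$. Apply Lemma~\ref{lm:poly} to $\ip A{R_1}/(K\sqrt\tau)$. Then use the inequality $1\wedge ab\le(1+a)(1\wedge b)$ for $a,b\ge0$, and apply \eqref{tight} to the rank-one matrix $R_1/\|R_1\|_\F$. We obtain
\[
\E\Delta(A)\le\kappa\,\E_\theta\E_A\left[1\wedge\frac{\ip A{R_1}^2}{K^2\tau}\right]
\le\kappa c_0\beta\;\E_\theta\left(1+\frac{\|R_1\|_\F^2}\tau\right)\le6\kappa c_0\beta=\frac\beta{12\kappa}.
\]
The right side of \eqref{sblower} is therefore at least $\beta/(4\kappa)$.

Take $t=\beta m/(16\kappa)$. If the constant in the sample size is $1088\kappa$, then $\KL(\nu_X\|\pi)\le68K^2\tau n_2/\alpha^2\le t$. Lemma~\ref{lm:pac} and \eqref{sbupper} now show that, with probability at least $1-e^{-t}$, all such $X$ satisfy
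\[
\frac{\#\{k:|\ip{A^k}X|\ge\alpha/2\}}{\kappa m}\ge\frac\beta{4\kappa}-\frac{2t}m=\frac\beta{8\kappa}.
\]
This is \eqref{count}. \hfill\IEEEQED

\section{Proofs of Corollaries~\ref{cor:quad} and~\ref{cor:design}}\label{app:rankone}
We first pass to Hermitian matrices. Let $J=[I_n\ \ \mathrm iI_n]$, and put $\Phi(M)=\frac12J(M+M^T)J^*$ for $M\in\R^{2n\times2n}$. The map $J$ is a real-linear isometry of $\R^{2n}$ onto $\CC^n$, and
\[
\Phi(\bs u\bs v^T)=\tfrac12\big[(J\bs u)(J\bs v)^*+(J\bs v)(J\bs u)^*\big].
\]
So $\Phi$ does not increase the nuclear norm. By the spectral theorem, it maps each real nuclear ball centered at zero \emph{onto} the Hermitian ball of the same radius. Define a real random matrix $\tilde A$ by $\ip{\tilde A}M=\ip A{\Phi(M)}$. Applying Proposition~\ref{pro:key} (with identity weights) and Theorem~\ref{thm:sb} to $\tilde A$ shows that both hold for Hermitian $A$ and $X$. In these versions $n_1=n_2=2n$, and $\bs u^TA\bs v$ is replaced by $\re(\bs u^*A\bs v)$ for unit vectors $\bs u,\bs v\in\CC^n$.

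\begin{IEEEproof}[Proof of Corollary~\ref{cor:quad}]
In this proof constants depend on the law of $\xi$. We shall find $\alpha,\beta>0$ such that
\begin{equation}\label{quadsb}
\PP\{|\bs a^*X\bs a|\ge\alpha\}\ge\beta\quad\text{for all Hermitian $X$ with }\|X\|_\F=1 .
\end{equation}
This suffices. Indeed, $\E|\bs u^*\bs a\bs a^*\bs v|\le1$ by the Cauchy--Schwarz inequality, and $1\wedge x^2\le|x|$. Hence \eqref{tight} holds with $K=\max\{\alpha,1/(c_0\beta)\}$, and Theorem~\ref{thm:sb} applies.

The functions $1,\re w,\operatorname{Im}w,|w|^2$ are linearly independent on the support of $\xi$, and thus on some four of its points. Choose $M$ larger than the moduli of these points and such that $\PP\{|\xi|\le M\}\ge3/4$. Let $\zeta$ be obtained by conditioning $\xi$ on $|\xi|\le M$ and then centering. By linear independence, the $L_2$ and $L_4$ norms of
\begin{equation}\label{norms}
x(|\zeta|^2-\E|\zeta|^2)+2\re(\ell\zeta)
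\end{equation}
define norms on the pairs $(x,\ell)\in\R\times\CC$. Both are therefore equivalent to $(x^2+|\ell|^2)^{1/2}$.

Condition on the set $\Omega=\{j:|a_j|\le M\}$ and on the entries outside it. Then $\bs a=\bs b+\bs\zeta$, where $\bs b$ is fixed, $\zeta_j=0$ for $j\notin\Omega$, and the remaining $\zeta_j$ are independent copies of $\zeta$. Expanding gives $\bs a^*X\bs a=d_0+\sum_{j\in\Omega}d_j$, where $d_0$ is constant and
\[
d_j=X_{jj}(|\zeta_j|^2-\E|\zeta|^2)+2\re(\ell_j\zeta_j),\qquad
\ell_j=(\bs b^*X)_j+\sum_{i\in\Omega,\,i<j}X_{ij}\overline{\zeta_i}.
\]
The $d_j$ are martingale differences. Burkholder's inequality \cite{Burkholder} and Minkowski's inequality give $\|\sum_{j\in\Omega}d_j\|_{L_4}^2\le C\sum_{j\in\Omega}\|d_j\|_{L_4}^2$. The same inequalities, applied to the sum defining $\ell_j$, give $\|\ell_j\|_{L_4}\le C\|\ell_j\|_{L_2}$. Since $\ell_j$ is independent of $\zeta_j$, the norm equivalence for \eqref{norms} yields
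\[
\|d_j\|_{L_4}^2\le C\big(X_{jj}^2+\|\ell_j\|_{L_2}^2\big),\qquad
\|d_j\|_{L_2}^2\ge c\big(X_{jj}^2+\|\ell_j\|_{L_2}^2\big).
\]
Also $\|\ell_j\|_{L_2}^2\ge c\sum_{i\in\Omega,\,i<j}|X_{ij}|^2$. By orthogonality of the $d_j$ we conclude that, conditionally,
\[
\|\bs a^*X\bs a\|_{L_4}\le C\|\bs a^*X\bs a\|_{L_2},\qquad
\|\bs a^*X\bs a\|_{L_2}^2\ge cV,\qquad V:=\sum_{i,j\in\Omega}|X_{ij}|^2 .
\]
Finally, $V\le1$ and $\E V\ge9/16$, so $\PP\{V\ge1/4\}\ge5/12$. The conditional Paley--Zygmund inequality on this event proves \eqref{quadsb}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:design}]
For $j\le3$, the matrix $\E(\bs z\bs z^*)^{\otimes j}$ is the sum of the $j!$ permutation operators divided by $n(n+1)\cdots(n+j-1)$. With $x=\tr X$, the case $j=2$ gives
\[
\E\ip AX^2=\tfrac12(x^2+\|X\|_\F^2)\le\|X\|_*^2 ,
\]
so the hypothesis of Proposition~\ref{pro:key} holds. Let $|X|=(X^2)^{1/2}$. Since $|\bs z^*X\bs z|\le\bs z^*|X|\bs z$, the case $j=3$ gives
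\begin{align*}
\E|\ip AX|^3&\le\E\big[\ip A{|X|}\ip AX^2\big]\\
&\le2^{-3/2}\big[\|X\|_*(x^2+\|X\|_\F^2)+2x\tr(|X|X)+2\tr|X|^3\big]\\
&\le2^{-3/2}\|X\|_*(x^2+5\|X\|_\F^2).
\end{align*}
On $\cK_{2\tau}$ this is at most $5\sqrt\tau$, and hence $\omega_{2\tau}(\lambda)\le5\sqrt{\lambda\tau}$. Take $\lambda=c/\tau$ and $t=c\lambda m$ with $c$ small. If $m\ge C\tau^2n$, the error term of \eqref{key} on $\cK_{2\tau}$ is at most $1/2$. For $X\in\cH_\tau$ we have $\sigma^2:=\E\ip AX^2\ge1/2$, so $X/\sigma\in\cK_{2\tau}$. Therefore $\|\A(X)\|_2^2\ge\sigma^2/2\ge1/4$.
\end{IEEEproof}

\section{Proofs of Theorems~\ref{thm:rate} and~\ref{thm:two}}\label{app:opt}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:rate}]
Let $\mathcal E$ and $d$ be as in Section~\ref{sec:opt}, and put $\delta=d/(4m)$ and $\epsilon=\delta^{1-2/p}<1$. Let $G$ have i.i.d.\ standard Gaussian entries, and let $B$ be an independent Bernoulli variable with mean $\delta$. Define
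\[
A=\xi G,\qquad\xi=(1-\epsilon+\epsilon B/\delta)^{1/2}.
\]
Then $\E\xi^2=1$ and $\|\xi^2\|_{L_{p/2}}\le1+\epsilon\delta^{2/p-1}=2$. So $A$ is isotropic and satisfies \eqref{Lp} with $L^2=2\sqrt3<4$.

The probability that at least $d$ of the $m$ copies $B_k$ equal one is at most $\binom md\delta^d\le(e/4)^d$. Outside this event, choose a unit $X\in\mathcal E$ orthogonal to every $G^k$ with $B_k=1$, without reference to the other $G^k$. Conditionally, $m\|\A(X)\|_2^2/(1-\epsilon)$ is then chi-square with at most $m$ degrees of freedom. It exceeds $(1+\epsilon/2)m$ with probability at most $e^{-m\epsilon^2/32}\le e^{-d/128}$, because $\epsilon^2\ge\delta$. Hence $\rho_\tau^2(\A)\le1-\epsilon/2$ with probability at least $1-2e^{-d/128}$. Since $d\ge\tau n_2/2$, we have $\epsilon/2\ge\frac16(\tau n_2/m)^{1-2/p}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:two}]
In this proof constants depend on $q$. The vectors $\bs v_{ij}=(A^k_{ij})_{k\le m}$ are independent copies of a vector $\bs v\in\R^m$, which satisfies
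\begin{equation}\label{tail}
\PP\{\|\bs v\|_2\ge x\}\le m\,\E(1\wedge\xi^2/x^2)\le Cmx^{-q},\qquad x>0 .
\end{equation}
Choose $b'$ with $b+q/2<b'<2$, and put $M=n^{b'/q}$. By \eqref{tail}, $\|\bs v_{11}\|_2<M/\sqrt n$ with probability tending to one.

By symmetry, $\E\,\bs v\bs v^T\ind\{\|\bs v\|_2\le M\}=\sigma^2I$ for some $\sigma$. For large $n$, \eqref{tail} gives
\[
\sigma^2\ge\frac{M^2}{16}\,\PP\Big\{\frac M4<|v_1|\le\frac M2\Big\}\,\PP\Big\{\sum_{k\ge2}v_k^2\le\frac{M^2}4\Big\}\ge cM^{2-q}.
\]
We use the matrix Chernoff inequality \cite{Tropp12}: if independent positive semidefinite $m\times m$ matrices have norm at most $M^2$ and their sum has mean $\mu_0I$, then the sum is at least $\mu_0I/2$ with probability at least $1-m\exp(-\mu_0/(8M^2))$. Apply it to the matrices $\bs v_{ij}\bs v_{ij}^T\ind\{\|\bs v_{ij}\|_2\le M\}$. Here $\mu_0/M^2=n^2\sigma^2/M^2\ge cn^{2-b'}$, so $\sum_{i,j}\bs v_{ij}\bs v_{ij}^T\succeq M^2I$ with probability tending to one.

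On the intersection of the two events, the solution of $\sum_{i,j}Z_{ij}\bs v_{ij}=\bs v_{11}$ with least Frobenius norm has $\|Z\|_\F\le\|\bs v_{11}\|_2/M<1/\sqrt n$. Thus $\A(Z)=\A(\bs e_1\bs e_1^T)$ and $\|Z\|_*<1$. The assertion about $\rho_8$ follows from \eqref{TNbounds}.
\end{IEEEproof}

\end{document}
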